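\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Growth sequences of commutative rings]{The growth sequence of a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a ring $R$, let $d_R(R^n)$ be the least number of elements which, together with the diagonal, generate $R^n$. This number is at most $\lceil\log_2 n\rceil$, and a nonzero finite image of $R$ forces it to grow logarithmically. We determine its behaviour for every commutative ring. If $R$ has no finite residue field, then $d_R(R^n)\le 3$ for all $n$; this solves the commutative analogue of the boundedness problem of Wiegold and Wilson. If the smallest residue field has order $q$, then $d_R(R^n)=\lceil\log_q n\rceil$ for all $n>q^4$. The second result comes from a local--global principle for large open subsets of affine space, which holds over all commutative rings, whatever their dimension.
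\end{abstract}

\maketitle

\section{Introduction}
The \emph{growth sequence} of a finitely generated group or ring $A$ is the sequence $d(A^n)$, where $d$ denotes the least number of generators (see \cite{W} and \cite{QR}). For a ring $R$, always associative with $1$, we write $d_R(R^n)$ for the least number of elements which generate $R^n$ together with the diagonal copy of $R$. This makes sense for every ring, and differs from $d(R^n)$ by at most $d(R)$ when $R$ is finitely generated. When $R$ is commutative, it is the number of generators of the $R$-algebra $R^n$.

The subject goes back to Hall \cite{H} and Wiegold \cite{W}. Wiegold and Wilson \cite{WW} proved that the growth sequence of a finitely generated perfect group is $O(\log n)$. It has exactly this order if the group has a nontrivial finite image, and it is bounded if the group is infinite and simple. Their work leaves open whether it is bounded whenever there is no nontrivial finite image. Quick and Ru\v{s}kuc \cite{QR} carried the theory over to rings, where the same gap appears; see also \cite{KKS}.

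For commutative rings, the known improvements on the bound $\lceil\log_2 n\rceil$ depend on the dimension. Suppose that an $R$-algebra is finitely generated as a module, and is generated by $g$ elements modulo each maximal ideal of $R$. Lenstra showed that $g+1$ generators suffice when $R$ is a Dedekind domain (see \cite{KMP}). First and Reichstein \cite{FR}, extending Forster's theorem on modules \cite{Fo}, showed that $g+\dim R$ suffice when $R$ is Noetherian. Some dependence on $\dim R$ is unavoidable, even for twisted forms of $R^n$ (see \cite{SW} and \cite{FRW}). For $R^n$ itself there is no difficulty if $R$ contains an infinite field. But consider, for example,
$$\F_2[x_1,\dots,x_m,y_1,\dots,y_m]\Big/\Big(\sum_{j=1}^m y_j(x_j^2+x_j)-1\Big).$$
This ring has no residue field of order $2$, but the relation which says so is long, and the dimension is $2m-1$.

Here we show that neither the dimension nor the length of such relations plays any role.

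\begin{thm}\label{main}
Let $R$ be a nonzero ring, and let $n\ge 2$.
\begin{enumerate}[(i)]
\item Suppose that every simple image of $R$ is infinite and has no idempotents other than $0$ and $1$. Then $d_R(R^n)\le 3$. In particular, this holds for every commutative ring with no finite residue field.
\item Suppose that $R$ is commutative, and that its smallest residue field has finite order $q$. Then
$$\lceil\log_q n\rceil\le d_R(R^n)\le\max\{\lceil\log_q n\rceil,\,5\}.$$
\end{enumerate}
\end{thm}

Residue fields of $R$ are always taken at maximal ideals. Theorem \ref{main} closes the gap for commutative rings: $d_R(R^n)$ is bounded if and only if $R$ has no nonzero finite image. It also gives a positive answer to the question of Wiegold and Wilson for the elementary matrix groups over the finitely generated rings in Part (i). We do not answer that question for all groups, or for all noncommutative rings. The commutative question is its direct analogue, although we do not know of a place where it has been posed separately.

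Part (ii) is a special case of a local--global principle. Let $\Lambda$ be a commutative ring, and let $Z$ be the closed subset of $\A^r_\Lambda$ defined by polynomials $h_1,\dots,h_l$. If $R$ is a commutative $\Lambda$-algebra, we say that $x\in R^r$ \emph{avoids} $Z$ if $h_1(x),\dots,h_l(x)$ generate the unit ideal of $R$. Dimension means Krull dimension, so that $\dim\A^r_\Z=r+1$.

\begin{thm}\label{lg}
Let $\Lambda$ be a finitely generated commutative ring, and let $Z$ be a closed subset of $\A^r_\Lambda$ with $\dim Z\le r-4$. Let $R$ be any commutative $\Lambda$-algebra. Then some point of $R^r$ avoids $Z$ if and only if, for every maximal ideal $\m$ of $R$, some point of $(R/\m)^r$ avoids $Z$.
\end{thm}

Some restriction on $Z$ is needed: the zero set of $5X+2$ is avoided over every $\F_p$, but not over $\Z$. As an application, we show in Corollary \ref{algebras} that the term $\dim R$ in the theorem of First and Reichstein can be replaced by $\dim\Lambda+3$, where $\Lambda$ is any finitely generated ring over which the algebra is defined. For algebras defined over $\Z$ this term is $4$.

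Section 2 reduces generation to a question about maximal ideals, and contains the main new step, Proposition \ref{three}. In Section 3 we prove Theorem \ref{lg} and apply it to algebras. The two parts of Theorem \ref{main} are proved in Sections 4 and 5.

\section{Generation and maximal ideals}
Let $R$ be a ring, and let $\Max(R)$ be the set of its maximal two-sided ideals. For $X\subseteq R$, let $V(X)$ be the set of those which contain $X$. Maximal ideals are prime, so the sets $V(X)$ are the closed sets of a topology. This topology is quasi-compact, because $V(X)$ is empty exactly when $X$ generates the unit ideal. If $I$ and $J$ are ideals and $V(I)\cap V(J)=\emptyset$, then $I+J=R$. Hence:

\medskip
\noindent$(\ast)$ If $A$ and $B$ are disjoint closed subsets of $\Max(R)$ and $a,b\in R$, then some element of $R$ is congruent to $a$ modulo every $\m\in A$, and to $b$ modulo every $\m\in B$.
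\medskip

The following criterion is standard. It is the ring-theoretic form of Hall's description \cite{H} of the generating sets of a power of a simple group.

\begin{lemma}\label{criterion}
We have $d_R(R^n)\le r$ if and only if there are $x_1,\dots,x_n\in R^r$ which are pairwise distinct modulo every $\m\in\Max(R)$.
\end{lemma}
\begin{proof}
Regard $x_i=(x_{i1},\dots,x_{ir})$, for $1\le i\le n$, as the rows of a matrix. Let $S$ be the subring of $R^n$ generated by the diagonal and the columns $u_1,\dots,u_r$. If $x_i\equiv x_k$ modulo $\m$ for some $i\ne k$, then the $i$-th and $k$-th coordinates of every element of $S$ agree modulo $\m$, so $S\ne R^n$.

Suppose that this never happens, and let $K_i$ be the kernel of the $i$-th projection $S\to R$, which is onto. Then $u_j-x_{ij}\in K_i$, and this element has $k$-th coordinate $x_{kj}-x_{ij}$. Thus, for $k\ne i$, the image of $K_i$ in $S/K_k\cong R$ is an ideal lying in no maximal ideal. So the $K_i$ are pairwise comaximal, and $S=R^n$ by the Chinese remainder theorem.
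\end{proof}

Now fix an integer $e\ge1$ and a polynomial $f\in\Z[X]$ with $f(0)=\pm1$. Note that $X^e$ and $f$ generate the unit ideal of $\Z[X]$. We say that $t\in R$ is \emph{free at} $\m$, with respect to $(e,f)$, if $t^e\notin\m$ and $f(t)\notin\m$.

If there is a free element at each $\m$, then by compactness finitely many elements serve for all $\m$. The next result says that three are enough. Its proof replaces four elements by three, and is similar in spirit to the way in which Conner and Floyd \cite{CF} use equivariant maps of degree zero to construct periodic maps without fixed points.

\begin{prop}\label{three}
Suppose that for every $\m\in\Max(R)$, some element of $R$ is free at $\m$. Then there are $t_1,t_2,t_3\in R$ such that, for every $\m\in\Max(R)$, at least one $t_j$ is free at $\m$.
\end{prop}
\begin{proof}
For $t\in R$, let $W(t):=V(t^e)\cup V(f(t))$, the closed set on which $t$ is not free. By compactness, there are $t_1,\dots,t_m\in R$ with $W(t_1)\cap\dots\cap W(t_m)=\emptyset$. It suffices to show that if $m\ge4$, then $m-1$ elements can be found with the same property.

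Set $Y:=W(t_5)\cap\dots\cap W(t_m)$, with $Y:=\Max(R)$ if $m=4$, and let
$$A:=Y\cap W(t_1)\cap W(t_2),\qquad B:=Y\cap W(t_3)\cap W(t_4).$$
These closed sets are disjoint. By $(\ast)$, there is $t\in R$ with $t\equiv1$ on $A$ and $t\equiv0$ on $B$. Let
$$C_0:=V(t^e),\qquad C_1:=V(f(t)).$$
These are also disjoint, because $X^e$ and $f$ generate the unit ideal. By $(\ast)$ again, there are $s_1,s_2\in R$ with
$$(s_1,s_2)\equiv(t_1,t_2)\ \text{ on }C_0,\qquad (s_1,s_2)\equiv(t_3,t_4)\ \text{ on }C_1.$$

We claim that $s_1,s_2,t,t_5,\dots,t_m$ have the required property. Suppose that none of $t,t_5,\dots,t_m$ is free at $\m$. Then $\m\in Y$ and $\m\in C_0\cup C_1$.

If $\m\in C_0$, then $t\not\equiv1$ modulo $\m$, so $\m\notin A$. Hence one of $t_1,t_2$ is free at $\m$, and therefore so is one of $s_1,s_2$.

If $\m\in C_1$, then $t\not\equiv0$ modulo $\m$, since $f(0)=\pm1$. So $\m\notin B$. Hence one of $t_3,t_4$ is free at $\m$, and again so is one of $s_1,s_2$.
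\end{proof}

One consequence is that the absence of a given finite residue field, together with its subfields, is a first-order property.

\begin{cor}\label{elementary}
Let $Q$ be a power of a prime $p$. A commutative ring $R$ has no homomorphism to $\F_Q$ if and only if the equation
$$y_1(t_1^Q-t_1)+y_2(t_2^Q-t_2)+y_3(t_3^Q-t_3)+pz=1$$
has a solution in $R$. Hence any direct product of commutative rings with no nonzero finite image has no nonzero finite image.
\end{cor}
\begin{proof}
The equation has no solution in $\F_Q$, which gives one implication. Conversely, suppose that there is no homomorphism $R\to\F_Q$. Then each residue field of $R/pR$ contains an element $t$ with $t^Q\ne t$. Apply Proposition \ref{three} to $R/pR$, with $e=1$ and $f=X^{Q-1}-1$. The resulting elements $t_j^Q-t_j$ generate the unit ideal of $R/pR$, as needed.

The last assertion follows because solubility of an equation passes to direct products, and every nonzero finite commutative ring maps onto a finite field.
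\end{proof}

\section{Closed subsets of large codimension}
Throughout this section, $\Lambda$ is a finitely generated commutative ring. The idea of the proof of Theorem \ref{lg} is to map $\A^3_\Lambda$ into $\A^r_\Lambda$ so that it meets $Z$ only where small finite fields force it to, and then to apply Proposition \ref{three}.

We will use the following standard facts.
\begin{enumerate}[(a)]
\item A finitely generated commutative ring has finite residue fields at its maximal ideals, and only finitely many maximal ideals of any given index.
\item (B\'ezout's inequality; see \cite[Example 12.3.1]{Fu}.) A subset of affine space over a field which is defined by $l$ polynomials of degree at most $\delta$, where $\delta\ge1$, has at most $\delta^l$ irreducible components.
\item (B.~H.~Neumann \cite{N}.) A group is not the union of finitely many cosets of subgroups of infinite index.
\end{enumerate}

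Set $\Gamma:=\Lambda[T_1,T_2,T_3]$ and $S:=\Spec\Gamma$, and write $k(s)$ for the residue field at a point $s$. A tuple $\psi\in\Gamma^r$ defines a morphism $S\to\A^r_\Lambda$. The next result is a general position argument in the tradition of \cite{Fo}. As in \cite{P}, the points with small residue field are treated separately.

\begin{prop}\label{moving}
Let $Z$ be a closed subset of $\A^r_\Lambda$ with $\dim Z\le r-4$. Then there is $\psi\in\Gamma^r$ such that $\psi^{-1}(Z)$ is a finite set of closed points of $S$, and such that for each $s\in\psi^{-1}(Z)$, no point of $k(s)^r$ avoids $Z$.
\end{prop}
\begin{proof}
Let $Z$ be defined by $l$ polynomials of degree at most $\delta$, where $\delta\geq 1$, and set $D:=\delta^l$. Let $E$ be the set of closed points $s\in S$ with $|k(s)|\le D$. By (a), $E$ is finite, so $S':=S\setminus E$ is open. For each $s\in E$, choose $c_s=(c_{s1},\dots,c_{sr})\in k(s)^r$, taking a point which avoids $Z$ if there is one.

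Given $\psi_1,\dots,\psi_j\in\Gamma$, let $Z_j\subseteq S'\times_\Lambda\A^{r-j}_\Lambda$ be the preimage of $Z$ under
$$(s,y_{j+1},\dots,y_r)\longmapsto(\psi_1(s),\dots,\psi_j(s),y_{j+1},\dots,y_r).$$
We will choose the $\psi_j$ in turn, so that $\psi_j(s)=c_{sj}$ for all $s\in E$, and
\begin{equation}\label{drop}
\dim Z_j\le\dim Z+3-j.
\end{equation}
Here a negative bound means that $Z_j$ is empty. Since $Z_0$ is open in $\A^3_Z$, the inequality holds for $j=0$.

Suppose that $\psi_1,\dots,\psi_{j-1}$ have been chosen. Then $Z_j$ will be the closed subset of $Z_{j-1}$ on which $y_j=\psi_j$. So (\ref{drop}) holds provided that $y_j-\psi_j$ does not vanish at the generic point $\eta_C$ of any irreducible component $C$ of $Z_{j-1}$. Let $s_C\in S'$ be the image of $\eta_C$. The condition attached to $C$ excludes at most one value of $\psi_j(s_C)$ in the subfield $k(s_C)$ of $k(\eta_C)$.

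Consider first the components $C$ for which $s_C$ is a closed point $s$ of $S$. Such a $C$ is an irreducible component of the fibre of $Z_{j-1}$ over $s$. By (b), this fibre has at most $D$ components. Since $|k(s)|>D$, some value at $s$ is excluded by none of them. Prescribe such a value at each of these finitely many points, and prescribe $c_{sj}$ at each $s\in E$. By the Chinese remainder theorem, the elements of $\Gamma$ taking the prescribed values form a coset $\psi^0+I$, where $I$ is a finite product of maximal ideals.

For each remaining component $C$, the point $s_C$ is a non-maximal prime $\mathfrak p$ of $\Gamma$. Thus $I\not\subseteq\mathfrak p$, and $\Gamma/\mathfrak p$ is an infinite domain. The image of $I$ in $\Gamma/\mathfrak p$ is a nonzero ideal, and so is infinite. Hence the elements of $\psi^0+I$ excluded by $C$ lie in a single coset of $I\cap\mathfrak p$, which has infinite index in $I$. By (c), some element of $\psi^0+I$ is excluded by no component, and we take it as $\psi_j$.

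For $j=r$, the bound in (\ref{drop}) is negative. Therefore $\psi^{-1}(Z)\subseteq E$, and the last assertion follows from the choice of the $c_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lg}]
A point of $R^r$ avoids $Z$ if and only if it does so modulo every maximal ideal. In particular, the condition in the theorem is necessary. Assume that it holds, let $\psi$ be as in Proposition \ref{moving}, and set $B:=\psi^{-1}(Z)$. For $s\in B$, write $Q_s:=|k(s)|$. The points of $B$ lie over finitely many maximal ideals of $\Lambda$.

Fix one of these ideals $\n$, let $B_\n$ be the set of points of $B$ over it, and put
$$f_\n:=\prod_{s\in B_\n}\left(X^{Q_s-1}-1\right).$$
We claim that each residue field $L$ of $R/\n R$ has a nonzero element which is not a root of $f_\n$. This is clear if $L$ is infinite. If $L$ is finite, let $t$ generate $L^\times$, and suppose that $f_\n(t)=0$. Then for some $s\in B_\n$, every element of $L$ is a root of $X^{Q_s}-X$. So $L$ embeds in $k(s)$ as an extension of $\Lambda/\n$. By hypothesis, some point of $L^r$ avoids $Z$, and hence so does some point of $k(s)^r$. This contradicts Proposition \ref{moving}, and the claim follows.

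We may therefore apply Proposition \ref{three} to $R/\n R$, with respect to $(1,f_\n)$. The ideals $\n R$ are pairwise comaximal, so we can lift the resulting triples simultaneously to $t_1,t_2,t_3\in R$. These elements have the following property: if $s\in B_\n$ and $\m$ is a maximal ideal of $R$ containing $\n R$, then
\begin{equation}\label{outside}
t_j^{Q_s}-t_j\notin\m\quad\text{for some }j\in\{1,2,3\}.
\end{equation}

Let $\tau:\Gamma\to R$ be the $\Lambda$-algebra homomorphism with $\tau(T_j)=t_j$, and let $\m\in\Max(R)$. Suppose that the prime $s:=\tau^{-1}(\m)$ lies in $B_\n$ for some $\n$. Then $\m\supseteq\n R$, and the images of $t_1,t_2,t_3$ in $R/\m$ lie in a copy of $k(s)$. This contradicts (\ref{outside}). Hence $\tau^{-1}(\m)\notin B$, which says that $\psi(t_1,t_2,t_3)$ avoids $Z$ modulo $\m$. Since $\m$ was arbitrary, this point of $R^r$ avoids $Z$.
\end{proof}

In the next result, the algebra $A$ need not be associative. If it is unital, generation may be understood either with or without the identity. Codimension estimates of the kind used in the proof also underlie \cite{FRW}.

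\begin{cor}\label{algebras}
Let $A$ be a $\Lambda$-algebra which is finitely generated as a module, let $R$ be a commutative $\Lambda$-algebra, and let $g\ge1$. Suppose that for every $\m\in\Max(R)$, the $R/\m$-algebra $A\otimes_\Lambda R/\m$ is generated by $g$ elements. Then the $R$-algebra $A\otimes_\Lambda R$ is generated by $g+\dim\Lambda+3$ elements.
\end{cor}
\begin{proof}
Fix $b$ generators of the module $A$. The rows of an $m\times b$ matrix over a commutative $\Lambda$-algebra $L$ then define $m$ elements of $A\otimes_\Lambda L$. Take $L$ to be the coordinate ring of $\A^{mb}_\Lambda$, and take the generic matrix. The quotient of $A\otimes_\Lambda L$ by the subalgebra that these elements generate is a finitely generated module, whose formation commutes with base change. Let $N_m\subseteq\A^{mb}_\Lambda$ be its support. Then a matrix over any commutative $\Lambda$-algebra gives a generating set if and only if it avoids the closed set $N_m$.

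Let $\Omega\subseteq\Spec\Lambda$ be the image of the complement of $N_g$. This is an open set, and by hypothesis every maximal ideal of $R$ lies over it. Set $r:=g+\dim\Lambda+3$.

We claim that the fibres of $N_r$ over $\Omega$ have codimension at least $r-g+1$. Let $k$ be the algebraic closure of the residue field at a point of $\Omega$, and choose $a\in k^{g\times b}$ avoiding $N_g$. Consider the linear map
$$\phi:k^{r\times g}\to k^{r\times b},\qquad y\mapsto ya.$$
If $y$ has rank $g$, then $ya$ and $a$ have the same row space, so $ya$ avoids $N_r$. The matrices $y$ of smaller rank form a set of codimension $r-g+1$. Now the fibre of $N_r$ is stable under scalar multiplication, so each of its irreducible components $C$ contains $0$. Thus $\phi^{-1}(C)$ is nonempty, and its codimension is at most that of $C$. The claim follows.

Let $Z$ be the closure of the part of $N_r$ which lies over $\Omega$. For schemes of finite type over $\Z$, a dense open subset has the same dimension as the whole. Hence
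$$\dim Z\le\dim\Lambda+rb-(r-g+1)=rb-4.$$
Since $Z\subseteq N_r$, it is avoided over every $R/\m$. By Theorem \ref{lg}, some point of $R^{rb}$ avoids $Z$. The sets $Z$ and $N_r$ agree over $\Omega$, so this point avoids $N_r$ modulo every maximal ideal of $R$. It therefore gives $r$ generators of $A\otimes_\Lambda R$.
\end{proof}

\section{Proof of Theorem \ref{main} Part (i)}
In this section $R$ need not be commutative. We will need Jacobson's theorem \cite{J}: a ring in which every element $t$ satisfies $t^{N}=t$, for a fixed $N>1$, is commutative.

\begin{lemma}\label{local}
Let $L$ be an infinite simple ring with no idempotents other than $0$ and $1$, and let $n\ge2$.
\begin{enumerate}[(1)]
\item Some $t\in L$ satisfies $t^n\ne0$ and $t^{n!}\ne1$.
\item For any such $t$, the elements $t,t^2,\dots,t^n$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (1) fails. Then every element of $L$ is nilpotent or a unit. So for each $t\in L$, one of $t$ and $1-t$ is a unit, and $L$ is a local ring. Being simple, it is a division ring, and hence $t^{n!+1}=t$ for all $t\in L$. By Jacobson's theorem $L$ is a field. It is then finite, a contradiction.

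For (2), suppose that $t^i=t^k$ with $1\le i<k\le n$. Since $X^k-X^i$ divides $X^n(X^{n!}-1)$, we have $t^n(t^{n!}-1)=0$. The two factors are comaximal in $\Z[X]$, so the subring generated by $t$ is the direct product of a ring in which $t^n=0$ and a ring in which $t^{n!}=1$. As $L$ has no nontrivial idempotent, one of these two rings is zero. This contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} Part (i)]
Take $e=n$ and $f=X^{n!}-1$. By Lemma \ref{local} (1), there is a free element at every $\m\in\Max(R)$. Let $t_1,t_2,t_3$ be given by Proposition \ref{three}, and set
$$x_i:=(t_1^i,\,t_2^i,\,t_3^i)\in R^3\qquad(1\le i\le n).$$
At each $\m$, some $t_j$ is free. By Lemma \ref{local} (2), the $j$-th coordinates of $x_1,\dots,x_n$ are then distinct modulo $\m$. The result follows from Lemma \ref{criterion}.
\end{proof}

We now pass to groups. For $m\ge3$, let $E_m(R)$ be the group generated by the elementary matrices $e_{ij}(z)$, with $i\ne j$ and $z\in R$.

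\begin{cor}\label{groups}
Let $R$ be a finitely generated ring as in Theorem \ref{main} Part (i), and let $G=E_m(R)$, where $m\ge3$. Then $G$ is finitely generated, has no nontrivial finite image, and satisfies $d(G^n)\le d(G)+3$ for all $n$.
\end{cor}
\begin{proof}
For distinct $i,j,k$ we have $[e_{ij}(y),e_{jk}(z)]=e_{ik}(yz)$. Suppose that $H$ is a subgroup of $E_m(R')$, for some ring $R'$, and that $H$ contains all the $e_{ij}(1)$. The commutator relation shows that $\{z\in R': e_{12}(z)\in H\}$ is a subring, and that $H$ contains all the $e_{ij}(z)$ for $z$ in this subring.

Taking $R'=R$ shows that $G$ is finitely generated. Now take $R'=R^n$, so that $E_m(R')=G^n$. By Theorem \ref{main} Part (i), $R^n$ is generated by the diagonal and three elements $u_1,u_2,u_3$. Hence $G^n$ is generated by the diagonal copy of $G$ and the three matrices $e_{12}(u_j)$.

Finally, if $N$ is a normal subgroup of finite index in $G$, then the set of $z\in R$ with $e_{ij}(z)\in N$ for all $i\neq j$ is an ideal of finite index. This ideal must be $R$, so $N=G$.
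\end{proof}

The hypothesis on idempotents is essential to our argument. A nontrivial idempotent of $R/\m$ is free at $\m$, but its powers all coincide. We do not know whether the hypothesis can be removed from the theorem.

\section{Proof of Theorem \ref{main} Part (ii)}
It remains to apply Theorem \ref{lg} to a configuration space.

\begin{proof}[Proof of Theorem \ref{main} Part (ii)]
If $d_R(R^n)\le r$, then by Lemma \ref{criterion} there are $n$ distinct points in $\F_q^r$. Thus $q^r\ge n$, which is the lower bound.

Now let $r:=\max\{\lceil\log_qn\rceil,5\}$. Regard $\A^{rn}_\Z$ as the space of $n$-tuples $(x_1,\dots,x_n)$ of points of $\A^r_\Z$. Let $Z$ be the union of the closed subsets defined by $x_i=x_k$, for $i<k$. Each of these is isomorphic to $\A^{rn-r}_\Z$, so
$$\dim Z=rn-r+1\le rn-4.$$
A tuple over a field avoids $Z$ if and only if its $n$ points are distinct. Every residue field $L$ of $R$ satisfies $|L|^r\ge q^r\ge n$, so $Z$ is avoided over $L$. By Theorem \ref{lg}, with $\Lambda=\Z$, there are $x_1,\dots,x_n\in R^r$ which are pairwise distinct modulo every maximal ideal. Hence $d_R(R^n)\le r$, by Lemma \ref{criterion}.
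\end{proof}

If $R$ has prime characteristic $p$, we may take $\Lambda=\F_p$, and the same proof gives $4$ in place of $5$. We do not know the best constants, but the lower bound in Part (ii) is not always attained. For example, the smallest residue field of $R=\Z[(1+\sqrt{-11})/2]$ has order $3$, and the only units of $R$ are $\pm1$. No three elements of $R$ have unit differences, so $d_R(R^3)>1=\lceil\log_33\rceil$.

\end{document}
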